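\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}

\title{\large\bf A TROJAN HORSE FOR BELL-INEQUALITY-BASED QUANTUM
CRYPTOGRAPHY\\ WITH ARBITRARY SETTINGS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The manufacturer of an Ekert key-distribution system can use the detection
loophole to make it report results that an eavesdropper knows in advance.
Larsson's Trojan Horse does so at $82.8\%$ efficiency, for four fixed
polarizer orientations. Suspicious users may try other settings, and the Trojan
then needs a local model of all of them. The best such models, dating from
1999, reach $77.8\%$ for linear polarizers and $66.7\%$ for general
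polarization measurements. Here, explicit models will be given that reach
$80.7\%$ and $\sqrt{\pi/6}\approx72.4\%$, with exactly the quantum statistics
and independent losses. The first figure is within one percentage point of the
known upper limit, and disproves the conjecture that $77.8\%$ is optimal. The
second shows that no number of two-outcome measurements brings a maximally
entangled qubit pair down to Eberhard's limit $2/3$. For linear polarizers the
threshold is found exactly in two cases: it is $2/3$ when one side is lossless
and the visibility is perfect, and it is the CHSH bound when the visibility is
at most $89\%$.
\end{abstract}

\section{Introduction}

In the Ekert protocol for Quantum Key Distribution (QKD) \cite{Ekert}, Alice
and Bob measure the polarizations of entangled photons. Rounds with equal
settings give the key, and the other rounds are used to test a Bell inequality,
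usually that of CHSH \cite{CHSH}. If rounds without a detection are discarded,
the test can be passed with local hidden variables \cite{Pearle}. Larsson
\cite{Trojan} turned this into a Trojan Horse. The hardware is left as it is,
but the control electronics look up the setting and the time slot in a table,
and report the bit (or the non-detection) found there. Eve knows the table, so
the public announcement of the settings gives her the key. Faked violations
have since been demonstrated in the laboratory \cite{Gerhardt,Jogenfors}.

The tables of \cite{Trojan} cover four orientations and report $82.8\%$ of the
detections. This is essentially the CHSH limit $2(\sqrt2-1)$ \cite{GM}, so for
those orientations the efficiency cannot be raised. But Alice and Bob need not
keep to four orientations. They may turn their polarizers to any angle, or
measure elliptic polarization. Already three suitable orientations expose
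every local model whose efficiency exceeds $\sqrt{2/3}\approx81.65\%$
\cite{MPRG}. How efficient can a Trojan be if \emph{no} choice of settings is
to expose it?

Let us first fix what has to be imitated. A setting is a unit vector $\va$ or
$\vb$ on the Poincar\'e sphere, with Bob's settings labeled so that equal
vectors ideally give equal results. Linear polarizers form the equator, where
the orientation $\phi$ has longitude $2\phi$. The results $A$ and $B$ are
$\pm1$, or $0$ for no detection. An honest device with efficiencies
$\eta_A,\eta_B\in(0,1]$ and visibility $v\in[0,1]$ gives, for $x,y=\pm1$,
\begin{equation}\label{eq:honest}
\begin{aligned}
P(x,y)&=\tfrac14\eta_A\eta_B(1+xy\,v\,\va\cdot\vb), &
P(x,0)&=\tfrac12\eta_A(1-\eta_B),\\
P(0,0)&=(1-\eta_A)(1-\eta_B), &
P(0,y)&=\tfrac12(1-\eta_A)\eta_B .
\end{aligned}
\end{equation}

For linear polarizers and $v=1$, Larsson \cite{Larsson99} gave a local model of
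(\ref{eq:honest}) at $\eta_A=\eta_B=4/(2+\pi)$, obtained from one at
$\eta_A=2/\pi$, $\eta_B=1$. He conjectured that a test of the whole correlation
curve would show this to be the limit, and the model was later argued to be
optimal \cite{Wang}. For the whole sphere, the model of Gisin and Gisin
\cite{GG} gives $\eta_A=1/2$, $\eta_B=1$, or $\eta_A=\eta_B=2/3$.\footnote{The
figure $75\%$ often quoted for this model is the mean of $1/2$ and $1$. At that
value the symmetrized model does not have independent losses.} Whether some
Bell test reaches these two values was left open by Brunner \emph{et al.}\
\cite{BGSS} and by M\'arton \emph{et al.}\ \cite{MBV}, respectively. General
attacks that guess the setting \cite{MP,ACPPS} do not help here, since their
efficiency vanishes as the number of settings to be covered grows.

To my knowledge, these four values have remained the best available. All four
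will be improved below (see Table~\ref{tab}). In particular the conjecture is
false, and both open questions have the answer no.

\begin{table}[htbp]
\centering
\begin{tabular}{llccc}
\hline
Settings & Losses & Earlier models & This paper & Impossible above\\
\hline
Linear & $\eta_B=1$ & $63.7\%$ \cite{Larsson99} & $2/3\approx66.7\%$
  & $2/3$ \cite{BGSS}\\
Linear & $\eta_A=\eta_B$ & $77.8\%$ \cite{Larsson99} & $80.7\%$
  & $81.65\%$ \cite{MPRG}\\
All & $\eta_B=1$ & $50\%$ \cite{GG} & $\pi/6\approx52.4\%$
  & $2/3$ \cite{BGSS}\\
All & $\eta_A=\eta_B$ & $66.7\%$ \cite{GG} & $\sqrt{\pi/6}\approx72.4\%$
  & $81.65\%$ \cite{MPRG}\\
\hline
\end{tabular}
\caption{The efficiency $\eta_A$ up to which the statistics (\ref{eq:honest})
can be imitated exactly, at perfect visibility and with no limit on the number
of settings.}\label{tab}
\end{table}

The main tool comes from Krivine's proof that the Grothendieck constant of
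order two is $\sqrt2$ \cite{Krivine}. He pairs a square wave with a flat-topped
function, and cancels the unwanted harmonics using copies at multiplied
frequencies. This gives a local model for linear polarizers at
$\eta_A=\eta_B=1$ and $v=1/\sqrt2$ \cite{AGT}. Some of the copies enter with
reversed sign, however, which would put errors in the key. To keep perfect
correlation all the signs must be positive, a requirement that also appears in
the communication protocol of Regev and Toner \cite{RT}. The two new ingredients
here are a profile that meets this requirement at the optimal efficiency
(Lemma~\ref{lem:profile}), and a way of dividing the losses between the two
sides that leaves the coincidences unchanged (Lemma~\ref{lem:share}).

\section{A Trojan Horse for all settings}

By a \emph{table} we will mean a random variable $\Lambda$, independent of the
settings, together with two functions $A(\va,\Lambda)$ and $B(\vb,\Lambda)$
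taking values in $\{+1,-1,0\}$. Every coin toss used below is counted as part
of $\Lambda$.

Any table that reproduces (\ref{eq:honest}) gives a Trojan. As in
\cite{Trojan}, the two control boxes agree on a numbering of the time slots.
They also hold the same sequence of independent copies
$\Lambda_1,\Lambda_2,\ldots$, known to Eve, and in slot $i$ they report
$A(\va,\Lambda_i)$ and $B(\vb,\Lambda_i)$. Eve computes both results once the
settings are announced. Moreover, $\Lambda_i$ is independent of the earlier
record and of the current settings. By induction on $i$, the complete record of
slots, settings and results therefore has the same distribution as that of an
honest device, even if the settings are chosen adaptively. No test on this
record can detect the Trojan.

It remains to construct the tables.

\begin{theorem}\label{thm:linear}
Let the settings range over all linear polarizers.
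\begin{enumerate}
\item[(a)] For $v=1$ and $\eta_B=1$, a table reproducing (\ref{eq:honest})
exists if and only if $\eta_A\le2/3$.
\item[(b)] For $v=1$ and $\eta_A=\eta_B=\eta$, such a table exists if
$\eta\le0.807$, and does not exist if $\eta>\sqrt{2/3}$.
\item[(c)] For $v\le0.89$, such a table exists if and only if
\begin{equation}\label{eq:chsh}
\sqrt2\,v\,\eta_A\eta_B\le\eta_A+\eta_B-\eta_A\eta_B .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sphere}
Let the settings range over the whole sphere. For every $v$, a table
reproducing (\ref{eq:honest}) exists whenever $\eta_A\eta_B\le\pi/6$.
\end{theorem}

The non-existence statements are known, and short proofs are included in
Appendix~A. For existence, say that a table has the \emph{rates}
$(s_A,s_B,c,g)$ if, for all allowed settings,
\begin{equation}
\E|A|=s_A,\qquad \E|B|=s_B,\qquad \E|AB|=c,\qquad \E(AB)=g\,\va\cdot\vb .
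\end{equation}
Multiplying both results by a common fair random sign preserves the rates, and
gives $P(x,y)=(c+xy\,g\,\va\cdot\vb)/4$, $P(x,0)=(s_A-c)/2$ and
$P(0,y)=(s_B-c)/2$. So our task is to obtain the rates
\begin{equation}\label{eq:target}
(\eta_A,\ \eta_B,\ \eta_A\eta_B,\ v\eta_A\eta_B).
\end{equation}
Tables can be mixed, which mixes their rates, and mirrored, which exchanges
$s_A$ and $s_B$. The empty table $A=B=0$ is always available. Finally, the
efficiencies can be lowered by dropping results independently at random, and
$g$ can be lowered by flipping Alice's result at random.

\subsection{A flat-topped detection profile}

Bob's basic response will be the square wave $S(\theta)=\sgn\cos\theta$, whose
zeros have probability zero and will be ignored. Alice will detect with a
probability $|U(\theta)|$. The choice in \cite{Larsson99} is $U=\cos$. We will
use the real part of the Schwarz--Christoffel map onto the exterior of a
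regular $N$-gon, although only the binomial series is needed to work with it.
The hexagon serves for perfect visibility, and the square for noisy devices.

Let $N\in\{4,6\}$ and $p=2/N$, and write
\begin{equation}
(1-z)^p=1-\sum_{m\ge1}b_mz^m,\qquad b_1=p,\qquad
b_{m+1}=\frac{m-p}{m+1}\,b_m .
\end{equation}
The $b_m$ are positive and decreasing. Letting $z\uparrow1$ shows that they sum
to $1$, so the series converges uniformly for $|z|\le1$. Put
\begin{equation}
n_m=mN-1,\qquad q_m=\frac{b_m}{n_m^2},\qquad Q=\sum_{m\ge1}q_m<1,\qquad
\sigma_m=(-1)^{m(1+N/2)} .
\end{equation}
All $n_m$ are odd. For $N=4$ we have $\sigma_m=(-1)^m$, while \emph{for $N=6$
all $\sigma_m$ equal $+1$}. The profile is
\begin{equation}\label{eq:V}
U(\theta)=\frac{V(\theta)}{V(0)},\qquad
V(\theta)=\cos\theta+\sum_{m\ge1}(-1)^m\frac{b_m}{n_m}\cos n_m\theta ,
\end{equation}
and its correlation with the square wave is
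\begin{equation}
K(\delta)=\frac1{2\pi}\int_0^{2\pi}U(\theta+\delta)S(\theta)\,d\theta .
\end{equation}

\begin{lemma}\label{lem:profile}
The function $U$ is even, satisfies $U(\theta+\pi)=-U(\theta)$, is
non-increasing on $[0,\pi]$, and equals $1$ for $|\theta|\le\pi/N$. In
particular $|U|\le1$ and $US=|U|$. Furthermore,
\begin{equation}\label{eq:K}
K(\delta)=\frac{g_N}{1-Q}\Big(\cos\delta-\sum_{m\ge1}\sigma_mq_m\cos
n_m\delta\Big),\qquad g_6=\frac23,\quad g_4=\frac1{\sqrt2}.
\end{equation}
\end{lemma}

\begin{proof}
Since $V$ is a cosine series with odd frequencies, it is even and changes sign
under a shift by $\pi$. The differentiated series converges uniformly, and gives
\[
V'(\theta)=-\sin\theta-\sum_{m\ge1}(-1)^mb_m\sin n_m\theta
=-\operatorname{Im}\big[e^{i\theta}(1+e^{-iN\theta})^p\big],
\]
with the principal branch of the power. Write $\theta=2\pi j/N+\varphi$, where
$j$ is an integer and $|\varphi|\le\pi/N$. Then
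$1+e^{-iN\theta}=2\cos(N\varphi/2)\,e^{-iN\varphi/2}$, whose $p$th power has
the phase $e^{-i\varphi}$. Hence
\begin{equation}\label{eq:Vprime}
V'(\theta)=-\sin(2\pi j/N)\,\big|2\cos(N\theta/2)\big|^p .
\end{equation}
So $V$ is constant for $|\theta|\le\pi/N$, and is non-increasing but not
constant on $[0,\pi]$. As $V(\pi)=-V(0)$, we get $V(0)>0$, and the statements
about $U$ follow.

For odd $n$,
\[
\frac1{2\pi}\int_0^{2\pi}\cos n(\theta+\delta)\,S(\theta)\,d\theta
=\frac{2\sin(n\pi/2)}{\pi n}\cos n\delta ,
\]
and $\sin(n_m\pi/2)=-(-1)^{mN/2}$. This proves (\ref{eq:K}) with the prefactor
$\kappa=2/(\pi V(0))$. To evaluate $\kappa$, note that $U$ is odd about
$\pi/2$, so that
\begin{equation}\label{eq:Kint}
K(\pi/2-h)=\frac1\pi\int_{-h}^{\pi-h}U(\theta)\,d\theta
=\frac1\pi\int_{-h}^{h}U(\theta)\,d\theta,\qquad 0\le h\le\pi/2 .
\end{equation}
At $\delta_0=\pi/2-\pi/N$ the flat top thus gives $K(\delta_0)=2/N$. On the
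other hand,
$\cos n_m\delta_0=\cos\big(m\pi(N/2-1)-\delta_0\big)=\sigma_m\cos\delta_0$, so
the series gives $K(\delta_0)=\kappa(1-Q)\sin(\pi/N)$. Therefore
$\kappa(1-Q)=2/(N\sin(\pi/N))=g_N$.
\end{proof}

\subsection{Removing the harmonics}

The function $K$ is not a cosine, and the users could notice the difference.
Following Krivine, we let the boxes occasionally multiply both angles by a
common integer. Draw $J\ge0$ with $P(J=j)=(1-Q)Q^j$, and then independent
indices $m_1,\ldots,m_J$ with $P(m_i=m)=q_m/Q$. Set
\begin{equation}
k=n_{m_1}\cdots n_{m_J},\qquad \sigma=\sigma_{m_1}\cdots\sigma_{m_J},
\end{equation}
where empty products equal $1$.

\begin{lemma}\label{lem:freq}
For every $\delta$, $\ \E[\sigma K(k\delta)]=g_N\cos\delta$.
\end{lemma}

\begin{proof}
On bounded functions define $(Tf)(\delta)=\sum_m\sigma_mq_mf(n_m\delta)$. In
the supremum norm, $\|T\|\le Q<1$. Conditioning on $J$ gives
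$\E[\sigma K(k\delta)]=(1-Q)\sum_{j\ge0}(T^jK)(\delta)$. By (\ref{eq:K}) we
have $(1-Q)K=g_N(1-T)\cos$, so the sum telescopes.
\end{proof}

We can now write down the first table. Let $\alpha$ and $\beta$ be the
longitudes of the two settings, draw $\lambda$ uniformly from $[0,2\pi)$,
independently of $(k,\sigma)$, and put
\begin{equation}\label{eq:angles}
\theta=k\alpha-\lambda,\qquad \psi=k\beta-\lambda .
\end{equation}
\begin{quote}
Alice reports $\sigma\sgn U(\theta)$ with probability $|U(\theta)|$, and
otherwise $0$.\\
Bob reports $S(\psi)$.
\end{quote}
Given $(k,\sigma)$, the angle $\theta$ is uniform modulo $2\pi$. So Alice
detects with probability $K(0)$, and the mean of $AB$ is
$\sigma K(k(\alpha-\beta))$. By Lemma~\ref{lem:freq}, the rates are
\begin{equation}\label{eq:basic}
(c_N,\,1,\,c_N,\,g_N),\qquad
c_N=K(0)=g_N\,\frac{1-\sum_m\sigma_mq_m}{1-Q}.
\end{equation}
For $N=6$ this is $(\frac23,1,\frac23,\frac23)$, which is (\ref{eq:target})
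with $\eta_A=2/3$ and $\eta_B=v=1$. Together with Appendix~A, this proves
Theorem~\ref{thm:linear}(a).

\subsection{Sharing the losses}\label{sec:share}

In this subsection and the next, $N=6$. Mixing the above table with its mirror
image and the empty table gives $\eta_A=\eta_B=4/5$. To do better, we need
fewer rounds in which only one side reports. The idea is to cut off the top of
Alice's profile. In the rounds that carry this top, Bob answers only half of
the time, and Alice compensates by using two copies of it, a quarter turn
apart. The next lemma shows that there is room for both copies.

\begin{lemma}\label{lem:room}
We have $3/4\le U(\pi/4)<5/6$, and $|U(\theta)|+|U(\theta-\pi/2)|\le5/3$ for
all $\theta$.
\end{lemma}

\begin{proof}
On $[\pi/6,\pi/2]$ the function $U$ falls from $1$ to $0$, and by
(\ref{eq:Vprime}) $-U'$ is proportional to $\sin^{1/3}(3\theta-\pi/2)$. Thus
$U(\pi/3)=1/2$, and $U$ is concave on $[\pi/6,\pi/3]$, which gives
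$U(\pi/4)\ge3/4$. Let $I(x)=\int_0^x\sin^{1/3}u\,du$. From $\sin2u\le2\sin u$
we get $I(\pi/2)\le2^{4/3}I(\pi/4)$, so
\[
1-U(\pi/4)=\frac{I(\pi/4)}{2I(\pi/2)}\ge2^{-7/3}>\frac16 .
\]
The sum in the lemma is even and has period $\pi/2$, so it is enough to bound
$U(\theta)+U(\pi/2-\theta)$ on $[0,\pi/4]$. For $\theta\le\pi/6$ this is at
most $1+U(\pi/3)=3/2$. For $\pi/6\le\theta\le\pi/4$ it is at most
$2U(\pi/4)<5/3$, by concavity.
\end{proof}

Fix a level $t\in[2/3,1]$. For later use we also let Alice have a local
amplitude $r\in[0,1]$, which Bob need not know. Split $rU$ into a top and a
lower part,
\begin{equation}
W=(r|U|-t)_+\sgn U,\qquad L=rU-W,
\end{equation}
where $x_+=\max(x,0)$. Then $|L|\le t$, $|L|+|W|=r|U|$, and
\begin{equation}\label{eq:fit}
|W(\theta)|+|W(\theta-\pi/2)|\le1-t .
\end{equation}
Indeed, each term in (\ref{eq:fit}) is at most $1-t$, and if both are nonzero,
Lemma~\ref{lem:room} bounds their sum by $5/3-2t\le1-t$. With $\theta$ and
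$\psi$ as in (\ref{eq:angles}), a shared coin now selects one of two modes.
\begin{description}
\item[Lower mode, probability $t$:] Alice reports $\sgn L(\theta)$ with
probability $|L(\theta)|/t$, and otherwise $0$. Bob reports $S(\psi)$.
\item[Upper mode, probability $1-t$:] Alice reports $\sgn W(\theta)$ with
probability $|W(\theta)|/(1-t)$, reports $\sgn W(\theta-\pi/2)$ with
probability $|W(\theta-\pi/2)|/(1-t)$, and otherwise reports $0$. Bob reports
$\frac12[S(\psi)+S(\psi-\pi/2)]\in\{+1,-1,0\}$.
\end{description}
By (\ref{eq:fit}), Alice's probabilities are legitimate.

\begin{lemma}\label{lem:share}
Let $\omega(r,t)=\frac1{2\pi}\int_0^{2\pi}(r|U(\theta)|-t)_+\,d\theta$. The
two-mode table gives
\[
\E|A|=\frac{2r}3+\omega(r,t),\quad \E|B|=\frac{1+t}2,\quad
\E|AB|=\frac{2r}3,\quad \E(AB)=\frac{2r}3\cos(\alpha-\beta).
\]
\end{lemma}

\begin{proof}
Fix $k$, and let $\langle\cdot\rangle$ denote the average over $\lambda$. It is
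unchanged when $\theta$ and $\psi$ are shifted by the same amount. In the upper
mode, $|B|$ equals $H(\psi)=\frac12[1+S(\psi)S(\psi-\pi/2)]$. Since
$S(\psi+\pi/2)=-S(\psi-\pi/2)$, we have $H(\psi)+H(\psi+\pi/2)=1$. So Bob
reports in half of the upper-mode rounds, and $\E|B|=t+(1-t)/2$. Alice reports
with total probability
$\langle|L|\rangle+2\langle|W|\rangle=rK(0)+\omega(r,t)$, where $K(0)=2/3$.

The upper mode, with its weight included, contributes to $\E|AB|$ the amount
\[
\big\langle\big(|W(\theta)|+|W(\theta-\tfrac\pi2)|\big)H(\psi)\big\rangle
=\big\langle|W(\theta)|\big(H(\psi)+H(\psi+\tfrac\pi2)\big)\big\rangle
=\langle|W|\rangle ,
\]
and to $\E(AB)$ the amount
\begin{multline*}
\tfrac12\big\langle\big(W(\theta)+W(\theta-\tfrac\pi2)\big)
\big(S(\psi)+S(\psi-\tfrac\pi2)\big)\big\rangle\\
=\tfrac12\big\langle W(\theta)\big(2S(\psi)+S(\psi-\tfrac\pi2)
+S(\psi+\tfrac\pi2)\big)\big\rangle=\langle W(\theta)S(\psi)\rangle .
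\end{multline*}
The lower mode contributes $\langle|L|\rangle$ and
$\langle L(\theta)S(\psi)\rangle$, respectively. The totals are $rK(0)$ and
$rK(k(\alpha-\beta))$. Now average over $k$, using Lemma~\ref{lem:freq} and
$\sigma=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}(b)]
Take $r=1$ and $t=U(\pi/4)$, which Lemma~\ref{lem:room} permits. By
monotonicity and (\ref{eq:Kint}),
\[
\omega(1,t)=\frac1\pi\int_{-\pi/4}^{\pi/4}(U(\theta)-t)\,d\theta
=K(\pi/4)-\frac t2 .
\]
An equal mixture of the two-mode table and its mirror image therefore has the
rates $(s,s,\frac23,\frac23)$, where
\begin{equation}
s=\tfrac7{12}+\tfrac12K(\pi/4).
\end{equation}
The first four $b_m$ are $\frac13,\frac19,\frac5{81},\frac{10}{243}$, and
$\sum_{m\ge4}(6m-1)^{-2}\le\int_3^\infty(6x-1)^{-2}dx=\frac1{102}$. Thus
\[
Q\le\frac1{75}+\frac1{1089}+\frac5{23409}+\frac{10}{243\cdot102}<0.0149,
\qquad q_3=\frac5{23409}>0.0002 .
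\]
Each $\cos(n_m\pi/4)$ equals $\pm1/\sqrt2$, with the plus sign for $n_3=17$.
So (\ref{eq:K}) gives
\[
\frac{\sqrt2}3\le K(\pi/4)\le\frac{\sqrt2}3\cdot\frac{1+Q-2q_3}{1-Q}
<\frac{\sqrt2}3\cdot\frac{1.0145}{0.9851}<0.4855 ,
\]
and hence $0.819<s<0.8261$. In particular $w=2/(3s^2)$ is less than $1$. Use
the mixture with probability $w$, and the empty table otherwise. The rates
become $(\eta,\eta,\eta^2,\eta^2)$ with
\[
\eta=\frac2{3s}>\frac{2}{3\cdot0.8261}>0.807 .
\]
Lower efficiencies follow by dropping results, and the upper limit is in
Appendix~A.
\end{proof}

\subsection{Elliptic polarization}

To cover the whole sphere, the boxes project both settings onto a shared random
plane. Alice uses the length of her projection as the amplitude $r$.

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Let $\Pi$ be the orthogonal projection onto a uniformly random plane through
the origin. In shared polar coordinates on this plane, let $\Pi\va$ have length
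$r$ and angle $\alpha$, and let $\Pi\vb$ have angle $\beta$. Both projections
are nonzero with probability one. Run the two-mode table on these inputs.

For every $\va$ we have $r=\sqrt{1-z^2}$ with $z$ uniform on $[0,1]$, so
$\E r=\pi/4$. Also $r\cos(\alpha-\beta)=\va\cdot\Pi\vb/|\Pi\vb|$. The mean of
$\Pi\vb/|\Pi\vb|$ is invariant under rotations about $\vb$, and its component
along $\vb$ is $\E|\Pi\vb|=\pi/4$. Hence
$\E[r\cos(\alpha-\beta)]=\frac\pi4\,\va\cdot\vb$. Writing $c=\pi/6$,
Lemma~\ref{lem:share} gives the rates
\begin{equation}\label{eq:sphererates}
\Big(c+\E\,\omega(r,t),\ \frac{1+t}2,\ c,\ c\Big).
\end{equation}
The choice $t=1$ already settles the case $\eta_B=1$.

Next take $t=2/3$, and put $\bar\omega=\E\,\omega(r,2/3)$. For $u\in[0,1]$,
\[
(ru-t)_+\le(r-t)_+\,\frac{(u-t)_+}{1-t},
\]
because the left side vanishes for $u\le t$ and is convex in $u$ on $[t,1]$.
Averaging (\ref{eq:fit}) over $\theta$ shows that $\omega(1,t)\le(1-t)/2$.
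Together these give $\omega(r,t)\le\frac12(r-t)_+$, and so
\begin{equation}\label{eq:omegabar}
\bar\omega\le\frac12\int_0^{\sqrt5/3}\Big(\sqrt{1-z^2}-\frac23\Big)dz
=\frac14\Big(\arccos\frac23-\frac{2\sqrt5}9\Big)<0.0861<\frac c6 .
\end{equation}

The pairs $(s_A,s_B)$ for which the rates $(s_A,s_B,c,c)$ can be obtained form
a convex set. By (\ref{eq:sphererates}) and mirroring, it contains
\[
P_1=(c,1),\quad P_2=(c+\bar\omega,\tfrac56),\quad
P_3=(\tfrac56,c+\bar\omega),\quad P_4=(1,c).
\]
On the segment $P_1P_4$ we have $s_As_B\ge c$. On the broken line
$P_1P_2P_3P_4$ we have $s_As_B\le c$, as follows from (\ref{eq:omegabar}). On
its first and last segments the product is
$(c+u\bar\omega)(1-u/6)\le c(1-u^2/36)$, with $u\in[0,1]$. On the middle
segment,
\[
s_As_B\le\Big(\frac{s_A+s_B}2\Big)^2\le\Big(\frac{7c+5}{12}\Big)^2<0.522<c .
\]

Now suppose $\eta_A\eta_B=c$. Then $c\le\eta_B/\eta_A\le1/c$, so the ray from
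the origin through $(\eta_A,\eta_B)$ meets both the broken line and the segment
$P_1P_4$. The product of the coordinates increases along the ray, so
$(\eta_A,\eta_B)$ lies between these two intersections. It therefore belongs to
the convex set, which gives (\ref{eq:target}) with $v=1$. Smaller efficiencies
and visibilities are reached by dropping and flipping results.
\end{proof}

\subsection{Noisy devices}

If the users expect some errors, the Trojan can afford the negative signs that
come with $N=4$. This case is the closest to Krivine's construction. What has to
be added is an account of how rarely Alice needs to report.

\begin{proof}[Proof of Theorem~\ref{thm:linear}(c)]
For $N=4$ the first three $b_m$ are $\frac12,\frac18,\frac1{16}$, and
$\sum_{m\ge3}(4m-1)^{-2}\le\frac1{28}$. So
$Q\le\frac1{18}+\frac1{392}+\frac1{448}<0.0604$. Since the $q_m$ decrease,
(\ref{eq:basic}) gives
\begin{equation}\label{eq:v4}
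\frac{g_4}{c_4}=\frac{1-Q}{1+q_1-q_2+q_3-\cdots}
\ge\frac{1-Q}{1+q_1}>\frac{18}{19}\cdot0.9396>0.89 .
\end{equation}
Put $\tau=\eta_A+\eta_B-\eta_A\eta_B$ and $c=\eta_A\eta_B/\tau$, both in
$(0,1]$. Condition (\ref{eq:chsh}) says that $cv\le g_4$.

We first obtain the rates $(c,1,c,cv)$ from the table (\ref{eq:basic}). If
$c\le c_4$, Alice keeps each result with probability $c/c_4$. The last rate is
then $cg_4/c_4$, which is at least $cv$ by (\ref{eq:v4}). If $c>c_4$, she
replaces a fraction $(c-c_4)/(1-c_4)$ of her zeros by fair random signs, and
the last rate remains $g_4\ge cv$. In both cases random flips lower it to $cv$.

If $c=1$, then $\eta_A=\eta_B=1$ and we are done. Otherwise, use this table
with probability $\eta_B(1-\eta_A)/(1-c)$ and its mirror image with probability
$\eta_A(1-\eta_B)/(1-c)$. These add up to $\tau$, and the empty table takes the
rest. Bob alone then reports with probability $\eta_B(1-\eta_A)$, Alice alone
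with probability $\eta_A(1-\eta_B)$, and both with probability
$\tau c=\eta_A\eta_B$. The last rate is $\tau cv$, so we have
(\ref{eq:target}). The necessity of (\ref{eq:chsh}) is shown in Appendix~A.
\end{proof}

\section{Discussion}

The Trojan asks little of the electronics. Each box stores one function $U$ and
performs a few arithmetic operations per slot, and for $N=6$ the multiplier $k$
equals $1$ in more than $98.5\%$ of the slots. As in \cite{Trojan}, a box must
know its local setting, and the Trojan may lie dormant until Eve wakes it. If
the boxes answer only when a real detector fires, the efficiencies above are
multiplied by those of the hardware. If bright pulses trigger them, the full
values are attained. A real device would probably draw the $\Lambda_i$ from a
keyed pseudorandom generator, to finite precision, and the disguise would then
be as good as that generator and that precision.

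For the users, Theorem~\ref{thm:linear} says that extra polarizer orientations
give little protection against a device with predetermined results. At perfect
visibility with one lossless side, three orientations per side are exactly as
good as all of them. With equal losses, going from three orientations to a
continuum lowers the required efficiency by less than one percentage point. At
visibility $89\%$ or less, that is, at a bit error rate of at least $5.5\%$, no
test with linear polarizers improves on CHSH. In that range this also answers
the question in \cite{Larsson99} of whether a model with a sinusoidal
correlation can reach the CHSH bound.

Theorem~\ref{thm:sphere} has a consequence outside cryptography. Every
two-outcome qubit measurement is a projective measurement followed by local
random relabeling, so the theorem covers all of these. With such measurements
and equal efficiencies, a maximally entangled qubit pair violates no Bell
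inequality at or below $72.36\%$. Weakly entangled pairs, in contrast, give a
violation at any efficiency above $2/3$ \cite{Eberhard}. Their advantage thus
survives any increase in the number of settings.

Three rows of Table~\ref{tab} still contain a gap, and I do not claim that the
values $80.7\%$, $\pi/6$ or $\sqrt{\pi/6}$ are optimal. Nor do the results
conflict with device-independent security proofs, which take the undetected
rounds into account \cite{PABGMS}. An efficiency above these thresholds is
necessary for security with untrusted devices, but it is not sufficient: other
attacks can prevent key extraction at higher efficiencies \cite{LBFAK}, and
devices with memory can leak old keys \cite{BCK}. Below the thresholds, Eve can
hold every bit of the key while the data look exactly right at every setting,
and the users must rely on what they know about the inside of their devices.

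\section*{Appendix A: What no table can do}

The two limits used above are due to earlier authors. They are rederived here
in the present notation.

\paragraph{Three orientations \cite{MPRG,BGSS}.}
Suppose a table reproduces (\ref{eq:honest}) with $v=1$. Let $A_i$ and $B_i$,
$i=1,2,3$, be its results at the longitudes $0$, $2\pi/3$ and $4\pi/3$, and put
$X=-\sum_{i\ne j}A_iB_j$. Then $\E X=3\eta_A\eta_B$. Equal settings never give
opposite results, so almost surely $A_i=\epsilon_ix_i$ and $B_i=\epsilon_iy_i$,
with $\epsilon_i=\pm1$ and $x_i,y_i\in\{0,1\}$. If the three signs agree, then
$X\le0$. Otherwise we may assume $\epsilon_1=\epsilon_2=-\epsilon_3$, and
\begin{align*}
X&=x_3(y_1+y_2)+y_3(x_1+x_2)-x_1y_2-x_2y_1\\
&\le(x_1+y_2-x_1y_2)+(x_2+y_1-x_2y_1)\le2 .
\end{align*}
Hence $\eta_A\eta_B\le2/3$, which gives the limits in
Theorem~\ref{thm:linear}(a) and (b).

\paragraph{Two orientations \cite{CHSH,GM}.}
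In a table reproducing (\ref{eq:honest}), replace every result $0$ by $+1$.
This gives a local model with results $\pm1$ and correlation
$v\eta_A\eta_B\cos(\alpha-\beta)+(1-\eta_A)(1-\eta_B)$. At
$\alpha\in\{0,\pi/2\}$ and $\beta=\pm\pi/4$, the CHSH inequality reads
\[
2\sqrt2\,v\,\eta_A\eta_B+2(1-\eta_A)(1-\eta_B)\le2,
\]
which is (\ref{eq:chsh}).

\end{document}
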